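\documentclass{article}
\usepackage{geometry,amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\e{\varepsilon}
\def\rr{{\mathbb R}}
\def\LL{{\mathcal L}}
\def\EE{{\mathcal E}}
\def\Ob{{\overline\Omega}}
\def\wto{\rightharpoonup}
\def\dist{{\rm dist}}
\numberwithin{equation}{section}

\title{Integral representation for convolution-type functionals\\ without sign or locality conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We study $\Gamma$-limits of non-local energies whose densities are Borel functions of any sign, controlled by kernels with bounded $p$-th moments. If the energies are coercive as a whole, every limit is, on $W^{1,p}$, a quasiconvex local integral plus a remainder controlled by the interactions at macroscopic distance. The remainder is zero if these interactions vanish, and is a double integral if they are equicontinuous. For non-negative densities that are convex or have linear growth, no coerciveness is needed. This extends the integral-representation theorem of Alicandro, Ansini, Braides, Piatnitski and Tribuzio, and replaces their locality hypothesis by a necessary and sufficient one. Two counterexamples show that, for general densities and $p>1$, neither coerciveness nor equicontinuity can be omitted.

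\section{Introduction}
We are concerned with the limit as $\e\to0$ of the \emph{convolution-type energies}
\begin{equation}\label{conv}
F_\e(u,A)=\int_{\rr^d}\int_{A_\e(\xi)}f_\e\Bigl(x,\xi,\frac{u(x+\e\xi)-u(x)}{\e}\Bigr)dx\,d\xi,
\qquad A_\e(\xi)=A\cap(A-\e\xi).
\end{equation}
Here $A$ is an open subset of a bounded Lipschitz open set $\Omega\subset\rr^d$, omitted when $A=\Omega$, and $u$ takes values in $\rr^m$. The model is the functional $G^r_\e$ with density $\chi_{B_r}(\xi)|z|^p$, which approximates a $p$-Dirichlet integral \cite{BBM,Pon}.

The general theory is due to Alicandro, Ansini, Braides, Piatnitski and Tribuzio \cite{AABPT}. They take $p>1$ and Borel densities $f_\e\ge0$ such that
\begin{gather}
f_\e(x,\xi,z)\ge c\,(|z|^p-\rho_\e(\xi))\ \text{ if }|\xi|\le r,\quad\text{with $\rho_\e$ bounded in }L^1(B_r),\tag{H0}\\
|f_\e(x,\xi,z)|\le\psi_\e(\xi)(|z|^p+1),\qquad \limsup_{\e\to0}\int_{\rr^d}\psi_\e(\xi)(|\xi|^p+1)\,d\xi<+\infty,\tag{H1}\\
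\lim_{T\to+\infty}\limsup_{\e\to0}\int_{\{|\xi|>T\}}\psi_\e(\xi)|\xi|^p\,d\xi=0.\tag{H2}
\end{gather}
Their main result \cite[Theorem 5.1]{AABPT} provides a subsequence along which, for every Lipschitz open set $A\subset\Omega$,
\begin{equation}\label{old}
\Gamma(L^p)\text{-}\lim F_\e(u,A)=\begin{cases}\displaystyle\int_Af_0(x,Du)\,dx&\text{if }u\in W^{1,p}(A;\rr^m),\\ +\infty&\text{otherwise,}\end{cases}
\end{equation}
where $f_0$ is quasiconvex and has $p$-growth from above and below. Two situations are exhibited there and are not covered by this theorem. A sign-changing kernel may give a coercive energy whose localized versions are not known to be coercive \cite[Remark 2.6]{AABPT}. Moreover, if (H2) fails, a double integral may appear in the limit \cite[Example 4.3]{AABPT}.

The theory has since been carried over to thin films \cite{AT}, free-discontinuity problems \cite{BDSTV} and partitions \cite{AFL}, in each case for non-negative densities with a pointwise lower bound. For the pure power $|z|^p$ and non-negative translation-invariant kernels, sharp locality conditions were found by Davoli, Di Fratta and Pagliari \cite{DDP} for $p=2$, and by Gennaioli and Stefani \cite{GS} for all $p\ge1$. These papers also compute limits with both a local and a non-local part. Such limits are classical for Dirichlet forms \cite{Mos} and for one-dimensional lattice systems \cite{Bra}. Braides and Dal Maso \cite{BDM1} obtained them for functionals that already contain a local term, and showed in \cite{BDM2} that the representation may fail if the kernels concentrate in one of the two variables.

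\medskip
Here we treat the larger class of energies
\begin{equation}\label{general}
\int_{\Omega\times\Omega}f_j(x,y,u(y)-u(x))\,d\mu_j(x,y),
\end{equation}
where $f_j$ is a real-valued Borel function with growth of order $p\ge1$, and the marginals of $|x-y|^p\mu_j$ have bounded densities. The kernels $\mu_j$ may be singular, may involve many length scales, and need not be translation invariant. We assume that the total energy is coercive, or else that the densities are non-negative and either convex or of linear growth. Theorem \ref{main} then states that on $W^{1,p}$ every $\Gamma$-limit has the form
$$
\int_\Omega f_0(x,Du)\,dx+R(u),
$$
with $f_0$ quasiconvex. The remainder $R$ is controlled by the limit $\nu$ of $\mu_j$ away from the diagonal, and vanishes if $\nu=0$. If the densities are equicontinuous away from the diagonal, as convex densities always are, then
$$
R(u)=\int_{\Omega\times\Omega}g(x,y,u(y)-u(x))\,d\nu(x,y).
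$$

For the energies \eqref{conv}, this covers both sign-changing examples of \cite{AABPT}. It also shows that \eqref{old} remains true if (H2) is weakened to
\begin{equation}\tag{H2$^*$}
\lim_{\e\to0}\int_{\{|\xi|>\delta/\e\}}\psi_\e(\xi)|\xi|^p\,|\Omega_\e(\xi)|\,d\xi=0\qquad\text{for every }\delta>0,
\end{equation}
and that this condition is necessary.

One might hope that (H1) alone forces the limit to be the sum of a local and a double integral. We disprove this for every $p>1$, by one example satisfying (H1) and (H2) and by another satisfying (H0) and (H1). For $p=1$ we describe the limit only on $W^{1,1}$, and make no claim on the rest of $BV$.

The localization method \cite{DM} used in \cite{AABPT} is not available for signed densities, since $F_\e(u,\cdot)$ is not monotone and the localized $\Gamma$-limits may equal $-\infty$. We work instead with the weak$^*$ limits of the energy measures along all sequences converging to $u$. As in \cite{BDM1}, we separate the part carried by the diagonal from the rest. The key fact is that among the diagonal parts there is a least one. We identify it by means of randomly translated staircases, a variant of the classical zig-zag construction \cite[Chapter 20]{DM} that also controls singular measures.

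\smallskip
The paper is organized as follows. Section \ref{setting} fixes the class of energies. Section \ref{prelim} contains the compactness results for energy measures. The representation theorem is stated and proved in Section \ref{repr}, and is applied to \eqref{conv} in Section \ref{appl}. Section \ref{counter} contains the counterexamples.

\section{Notation, setting and comments}\label{setting}
Throughout, $1\le p<+\infty$ and $\Omega\subset\rr^d$ is a bounded open set with Lipschitz boundary. We write $L^p$ and $W^{1,p}$ for the spaces of $\rr^m$-valued functions on $\Omega$, and $\LL$ for the Lebesgue measure restricted to $\Omega$. All $\Gamma$-limits refer to the strong topology of $L^p$. Constants $C$ may change from line to line. We set
$$
Q=\Ob\times\Ob,\qquad\Delta=\{(x,x):x\in\Ob\},\qquad[u](x,y)=u(y)-u(x),
$$
and abbreviate $f(x,y,[u](x,y))$ to $f([u])$.

For a finite signed measure $E$ on $Q$, its \emph{diagonal part} is the measure on $\Ob$ given by $E^\Delta(B)=E(\{(x,x):x\in B\})$. The symbol $\wto$ denotes weak$^*$ convergence of measures. Convergence \emph{off the diagonal} means convergence against functions in $C_c(Q\setminus\Delta)$.

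\subsection{The energies}
To treat free and Dirichlet boundary conditions together, we fix an open set $O\subset\rr^d$ and put
$$
X=\{u\in L^p:\ u=0\text{ a.e.\ in }\Omega\setminus O\}.
$$
Let $V\subset X$ be the closure in $W^{1,p}$ of the restrictions to $\Omega$ of functions in $C^1_c(O;\rr^m)$. The main case is $O=\rr^d$, in which $X=L^p$ and $V=W^{1,p}$. If $O\Subset\Omega$, then $V=W^{1,p}_0(O;\rr^m)$.

For $j\in\mathbb N$, let $\mu_j$ be a positive Borel measure on $(\Omega\times\Omega)\setminus\Delta$ and let $f_j:\Omega\times\Omega\times\rr^m\to\rr$ be a Borel function. For $u\in L^p$ we define
\begin{equation}\label{energies}
G_j(u)=\int|[u]|^p\,d\mu_j,\qquad
F_j(u)=\begin{cases}\displaystyle\int f_j([u])\,d\mu_j&\text{if $u\in X$ and }G_j(u)<+\infty,\\ +\infty&\text{otherwise.}\end{cases}
\end{equation}
The functionals $G_j(\cdot,A)$ and $F_j(\cdot,A)$ are obtained by restricting $\mu_j$ to $A\times A$.

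\subsection{Assumptions}
All conditions are required only for large $j$. We suppose that there are $\Lambda>0$ and Borel functions $b_j$, with $|x-y|^p\le b_j(x,y)\le\Lambda$, such that
\begin{gather}
|f_j(x,y,z)|\le|z|^p+b_j(x,y),\tag{A1}\\
\int_{B\times\Omega}b_j\,d\mu_j+\int_{\Omega\times B}b_j\,d\mu_j\le\Lambda|B|\quad\text{for all Borel sets }B\subset\Omega,\tag{A2}\\
G_j(u)\le C\|u\|_{W^{1,p}}^p\quad\text{for all }u\in W^{1,p}.\tag{A3}
\end{gather}
By (A2), the energies do not depend on the representative of $u$, and for $w\in L^p$ and $\delta>0$ we have
\begin{equation}\label{marg}
\int(|w(x)|^p+|w(y)|^p)\,b_j\,d\mu_j\le\Lambda\|w\|_{L^p}^p,\qquad
\int_{\{|x-y|\ge\delta\}}|[w]|^p\,d\mu_j\le C\delta^{-p}\|w\|^p_{L^p}.
\end{equation}

\begin{remark}[(A3) is automatic if $p>1$]\label{A3}
Extend $u$ to $W^{1,p}(\rr^d;\rr^m)$ and let $w$ be the maximal function of $|Du|$. Then $|u(y)-u(x)|\le C|x-y|(w(x)+w(y))$ for $x,y$ outside a null set \cite{Haj}. If $p>1$, (A3) follows from \eqref{marg} and the maximal theorem. For $p=1$, (A3) holds whenever $\mu_j\le\kappa_j(y-x)\,dx\,dy$ with $\int|h|\kappa_j(h)\,dh\le C$, by the usual estimate for translations.
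\end{remark}

In addition we assume \emph{one} of the following three conditions.
\begin{itemize}
\item[(C1)] For every $t>0$ there is $C_t$ such that $F_j(u)\le t$ and $\|u\|_{L^p}\le t$ imply $G_j(u)\le C_t$.
\item[(C2)] $f_j\ge0$, and $f_j(x,y,\cdot)$ is convex.
\item[(C3)] $f_j\ge0$, and $p=1$.
\end{itemize}
Condition (C1) concerns only the total energy and imposes no sign on $f_j$. Conditions (C2) and (C3) involve no coerciveness.

By (A2), after passing to a subsequence we may and do assume that $b_j\mu_j\wto\beta$ on $Q$ and that
$$
\mu_j\wto\nu\quad\text{off the diagonal}.
$$
Both marginals of $\beta$ are at most $\Lambda\LL$. On $Q\setminus\Delta$ we have $\beta=b\,\nu$ with $|x-y|^p\le b\le\Lambda$. Hence $\nu$ is concentrated on $\Omega\times\Omega$, and \eqref{marg} holds for $\nu$ and $b$.

For one part of the theorem we use a further condition.
\begin{itemize}
\item[(EC)] For every $\delta>0$, the functions $f_j(x,y,\cdot)$ with $j\in\mathbb N$ and $|x-y|\ge\delta$ are equicontinuous on compact sets.
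\end{itemize}
By (A1), it holds whenever $f_j(x,y,\cdot)$ is convex.

\begin{remark}[admissible kernels]\label{dictionary}
Under (H1), the energies \eqref{conv} with $\e=\e_j\to0$ have the form \eqref{energies}. Writing $\xi=(y-x)/\e$, take
$$
\mu_j=\e^{-d-p}\psi_\e(\xi)\,dx\,dy,\qquad f_j(x,y,z)=\frac{\e^pf_\e(x,\xi,z/\e)}{\psi_\e(\xi)},\qquad b_j=\e^p+|x-y|^p,
$$
with $f_j=0$ where $\psi_\e=0$. Then (A1)--(A3) hold. The integral in (H2$^*$) equals $\int_{\{|x-y|>\delta\}}|x-y|^pd\mu_j$, so (H2$^*$) says precisely that $\nu=0$ along every sequence. The kernels
$$
\psi_\e(\xi)=\chi_{B_1}(\xi)+|\log\e|^{-1}|\xi|^{-d-p}\chi_{\{1<|\xi|<1/\e\}}
$$
satisfy (H2$^*$) but not (H2). The fractional kernels $\mu_j=(1-s_j)|x-y|^{-d-ps_j}dx\,dy$ with $0<s_j<1$, which are excluded by (H1), are also admissible, with $b_j=|x-y|^p$.
\end{remark}

\section{Compactness results for energy measures}\label{prelim}

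\subsection{Long-range and short-range interactions}
For $u\in L^p$ we define the measure $\lambda_u=(|[u]|^p+b)\,\nu$ on $Q\setminus\Delta$.

\begin{lemma}\label{basic}
{\rm(a)} If $u_j\to u$ in $L^p$, then $(|[u_j]|^p+b_j)\mu_j\wto\lambda_u$ off the diagonal. If $u\in W^{1,p}$, then $\int|[u]|^pd\nu\le C\|u\|^p_{W^{1,p}}$.

{\rm(b)} If $u\in W^{1,p}$ and a subsequence of $(|[u]|^p+b_j)\mu_j$ converges to $\gamma$ on $Q$, then $\gamma^\Delta\le C(1+|Du|^p)\LL$.
\end{lemma}
\begin{proof}
(a) Let $0\le\phi\in C_c(Q\setminus\Delta)$. By \eqref{marg}, the seminorms $w\mapsto(\int\phi|[w]|^pd\mu_j)^{1/p}$ and their analogue for $\nu$ are equi-Lipschitz on $L^p$. They converge for $w\in C(\Ob;\rr^m)$, which gives the first claim. The second then follows from (A3).

(b) Let first $u\in C^1(\rr^d;\rr^m)$ and $\eta>0$. In a neighbourhood of $\Delta$ independent of $j$ we have $|[u]|^p\le(|Du(x)|^p+\eta)b_j$. Hence $\gamma^\Delta\le(1+|Du|^p)\beta^\Delta\le\Lambda(1+|Du|^p)\LL$. For general $u$ and smooth $v$, the inequality $|[u]|^p\le2^{p-1}(|[v]|^p+|[u-v]|^p)$ and (A3) give
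$$
\gamma^\Delta(B)\le C\int_B(1+|Dv|^p)\,d\LL+C\|u-v\|^p_{W^{1,p}}.
$$
Now let $v\to u$ in $W^{1,p}$.
\end{proof}

\begin{lemma}\label{long}
Assume {\rm(EC)}. There are a subsequence and a Carath\'eodory function $g$, with $|g(x,y,z)|\le|z|^p+b(x,y)$, such that $f_j([u_j])\mu_j\wto g([u])\nu$ off the diagonal whenever $u_j\to u$ in $L^p$.
\end{lemma}
\begin{proof}
By (A1) and a diagonal argument, $f_j(\cdot,\cdot,z)\mu_j\wto g(\cdot,\cdot,z)\nu$ off the diagonal for all $z\in\mathbb Q^m$. The bound in (A1) and the moduli of continuity in (EC) pass to $g$, $\nu$-almost everywhere. So $g$ extends to a Carath\'eodory function.

Let $w$ be constant, with value in $\mathbb Q^m$, on each cube of a grid. The boundaries of products of cubes are $\nu$-negligible, and $|f_j(\cdot,\cdot,z)|\le|z|^p+\Lambda$. Therefore $f_j([w])\mu_j\wto g([w])\nu$ off the diagonal.

Such functions $w$ are dense in $L^p$. Let $\pi_j$ be the restriction of $\mu_j$ to $\{|x-y|\ge\delta\}$. It remains to show that $w_n\to u$ in $L^p$ implies
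\begin{equation}\label{equi}
\lim_{n\to\infty}\sup_j\int|f_j([w_n])-f_j([u])|\,d\pi_j=0,
\end{equation}
together with the same statement for $g$ and $\nu$, whose proof is identical.

The marginals of $\pi_j$ are at most $\Lambda\delta^{-p}\LL$. Thus $|[w_n]|^p+|[u]|^p$ is equi-integrable with respect to $\pi_j$, uniformly in $n$ and $j$. For large $t$, the set $\{|[w_n]|+|[u]|>t\}$ therefore gives a uniformly small contribution to \eqref{equi}. On its complement the integrand is bounded, and by (EC) it is small where $|[w_n-u]|\le\eta$, provided $\eta$ is small. Finally, $\sup_j\pi_j(\{|[w_n-u]|>\eta\})\to0$ by \eqref{marg}.
\end{proof}

\subsection{Limit energy measures}

\begin{proposition}\label{states}
After passing to a subsequence, one can assign to each $u\in X$ a possibly empty set $\EE(u)$ of finite signed measures on $Q$ with the following properties.
\begin{itemize}
\item[\rm(a)] Every $E\in\EE(u)$ is \emph{generated} by a sequence $u_j\to u$ in $L^p$; that is, $F_j(u_j)<+\infty$ and $f_j([u_j])\mu_j\wto E$.
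\item[\rm(b)] If $u_j\to u$ in $L^p$ and $F_j(u_j)\le C$ along a subsequence, then a further subsequence of $f_j([u_j])\mu_j$ converges to an element of $\EE(u)$.
\item[\rm(c)] If $u_k\to u$ in $L^p$, $E_k\in\EE(u_k)$ and $E_k(Q)\le C$, then a subsequence of $E_k$ converges to an element of $\EE(u)$.
\item[\rm(d)] $|E|\le\lambda_u$ on $Q\setminus\Delta$ for every $E\in\EE(u)$.
\end{itemize}
Moreover, $F_j$ $\Gamma$-converges to
\begin{equation}\label{Fmin}
F(u)=\min\{E(Q):E\in\EE(u)\},
\end{equation}
where $F(u)=+\infty$ if $u\notin X$ or $\EE(u)=\emptyset$.
\end{proposition}
\begin{proof}
Each of (C1)--(C3) implies, for a suitable $C_t'$, that
\begin{equation}\label{tv}
\int|f_j([u])|\,d\mu_j\le C'_t\qquad\text{if }F_j(u)\le t\text{ and }\|u\|_{L^p}\le t.
\end{equation}
The cone $\mathcal M^+$ of finite positive measures on the compact set $Q$ is separable and metrizable in the weak$^*$ topology. In $X\times\mathcal M^+\times\mathcal M^+$ consider the sets
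$$
\mathcal K_j=\bigl\{\bigl(u,\,f_j([u])^+\mu_j,\,f_j([u])^-\mu_j\bigr):F_j(u)<+\infty\bigr\}.
$$
A subsequence converges in the sense of Kuratowski to a closed set $\mathcal K$. This means that each point of $\mathcal K$ is the limit of a sequence of points of $\mathcal K_j$, and that $\mathcal K$ contains all cluster points of such sequences. (This is the compactness of $\Gamma$-convergence \cite[Theorem 8.5]{DM} applied to indicator functions.)

Define $\EE(u)=\{E_1-E_2:(u,E_1,E_2)\in\mathcal K\}$. Then (a) holds by definition, and (b) follows from \eqref{tv}. In (c), apply \eqref{tv} to the sequences approximating the triples that represent $E_k$. The masses in these triples are then bounded, and we conclude because $\mathcal K$ is closed. Property (d) follows from (A1) and Lemma \ref{basic}(a).

The minimum in \eqref{Fmin} is attained by (c). The liminf inequality follows from (b), and (a) provides recovery sequences.
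\end{proof}

These properties persist along further subsequences, with the same sets $\EE(u)$. We write $\EE^\Delta(u)=\{E^\Delta:E\in\EE(u)\}$.

\begin{lemma}\label{diag}
Let $u_k,u\in V$. Suppose that either $u_k\to u$ in $W^{1,p}$, or the functions $u_k-u$ are equi-Lipschitz and tend to $0$ uniformly. If $e_k\in\EE^\Delta(u_k)$ and $e_k(\Ob)\le C$, then a subsequence of $e_k$ converges to an element of $\EE^\Delta(u)$.
\end{lemma}
\begin{proof}
Let $e_k=E_k^\Delta$ with $E_k\in\EE(u_k)$, and let $E_k^\circ$ be the restriction of $E_k$ to $Q\setminus\Delta$. Then
$$
|E_k^\circ|\le2^{p-1}\bigl(\lambda_u+|[u_k-u]|^p\nu\bigr).
$$
In the first case the last measure has vanishing mass, by Lemma \ref{basic}(a). In the second it is at most $Cb\,\nu$. Hence $E_k(Q)\le C$, and along a subsequence $E_k\wto E\in\EE(u)$ and $E_k^\circ\wto E^\circ$, with $|E^\circ|\le C\lambda_u$. The measure $E^\circ$ does not charge $\Delta$, while $E-E^\circ$ is supported in $\Delta$. Thus $e_k\wto E^\Delta$.
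\end{proof}

\section{The integral-representation theorem}\label{repr}
We can now state our main result.

\begin{theorem}\label{main}
Let $1\le p<+\infty$. Let $F_j$ be given by \eqref{energies}, and assume {\rm(A1)--(A3)} and one of {\rm(C1)--(C3)}. Then a subsequence of $F_j$ $\Gamma$-converges to a functional $F$ such that, for all $u\in V$,
\begin{equation}\label{formula}
F(u)=\int_\Omega f_0(x,Du)\,dx-\sigma_0+R(u),\qquad|R(u)|\le\int(|[u]|^p+b)\,d\nu.
\end{equation}
Here $\sigma_0\ge0$ is a constant, and $f_0:\Omega\times\rr^{m\times d}\to\rr$ is a Carath\'eodory function, quasiconvex in the second variable, with
\begin{equation}\label{growth}
-\alpha(x)-C|M|^p\le f_0(x,M)\le C(1+|M|^p)
\end{equation}
for some $\alpha\in L^1(\Omega)$. Moreover:
\begin{itemize}
\item[\rm(i)] If $\nu=0$, then $R=0$.
\item[\rm(ii)] If {\rm(EC)} holds, then $R(u)=\int g([u])\,d\nu$, with $g$ as in Lemma {\rm\ref{long}}.
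\item[\rm(iii)] If $f_j\ge0$, then $f_0\ge0$ and $\sigma_0=0$. Suppose in addition that $O=\rr^d$, and that $\nu=0$ or {\rm(EC)} holds. Let $A\subset\Omega$ be any Lipschitz open set such that $F_j(\cdot,A)$ satisfies the same one of {\rm(C1)--(C3)} as $F_j$, with $G_j(\cdot,A)$ in place of $G_j$. Then, along the same subsequence, for all $u\in W^{1,p}(A;\rr^m)$,
$$
\Gamma\text{-}\lim_{j\to\infty}F_j(u,A)=\int_Af_0(x,Du)\,dx+\int_{A\times A}g([u])\,d\nu,
$$
where the last term is absent if $\nu=0$.
\end{itemize}
\end{theorem}

The constant $\sigma_0$ can be absorbed into $f_0$. We keep it separate because it records a concentration of negative energy on a null set; see Example \ref{atom}.

The proof is given at the end of the section. It rests on the study of
$$
L(u)=\min\{e(\Ob):e\in\EE^\Delta(u)\},\qquad u\in V.
$$
By (A1)--(A3), the constant sequence $u_j=u$ has bounded energy, so $\EE^\Delta(u)\ne\emptyset$. The minimum is finite and attained by Lemma \ref{diag}.

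\subsection{Fundamental estimates}
The next lemma joins two sequences by a cut-off function. The dilation used under (C2) is a classical device for convex integrals (see e.g.\ \cite{CS}). Cutting along a level set, as we do under (C3), is standard for perimeters (see e.g.\ \cite{ADM}).

\begin{lemma}\label{glue}
Let $u,v\in V$ and let $U\subset\rr^d$ be open. Suppose that $u-v$ agrees a.e.\ in $U\cap\Omega$ with a locally constant function on $U$. Let $e\in\EE^\Delta(u)$ and $e'\in\EE^\Delta(v)$. Then for every compact set $K\subset U\cap\Ob$
\begin{equation}\label{glueineq}
L(u)\le e(\Ob\setminus K)+e'(K).
\end{equation}
The same is true if $e'$ comes from a second sequence of energies, provided it satisfies {\rm(A1)--(A3)} and the same one of {\rm(C1)--(C3)}, and its densities and kernels agree with $f_j$ and $\mu_j$ on $U\times U$.
\end{lemma}
\begin{proof}
We may assume $K\neq\emptyset$. Let $u_j\to u$ and $v_j\to v$ generate measures with diagonal parts $e$ and $e'$. Put $\zeta_j=(v_j-v)-(u_j-u)$. Then $\zeta_j\in X$ and $\zeta_j\to0$ in $L^p$.

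Take $r>0$ with $3r<\dist(K,\rr^d\setminus U)$. Set $\varphi=\min\{1,(2-\dist(\cdot,K)/r)^+\}$, and split $\Ob$ into
$$
I_r=\{\dist(\cdot,K)<r\},\quad S_r=\{r\le\dist(\cdot,K)\le2r\},\quad J_r=\{\dist(\cdot,K)>2r\}.
$$
We shall find $e''\in\EE^\Delta(u)$ such that
\begin{equation}\label{three}
e''(I_r)\le e'(I_r),\qquad e''(J_r)\le e(J_r),\qquad e''(S_r)\le\gamma(S_r)+r,
\end{equation}
where $\gamma$ is a finite measure independent of $r$. Since $\chi_{S_r}\to0$ pointwise as $r\to0$, adding these inequalities gives \eqref{glueineq}.

We obtain $e''$ by applying Proposition \ref{states}(b) to a suitable sequence $w_j\to u$ in $X$. By \eqref{marg}, pairs $(x,y)$ whose distance is bounded from below give a bounded contribution to $F_j(w_j)$ and $G_j(w_j)$. They do not affect the diagonal part. So we only consider pairs with $|x-y|<r$. If such a pair has $\varphi(x)+\varphi(y)>0$, then $x$ and $y$ lie in a ball contained in $U$, and therefore $[u_j+\zeta_j]=[v_j]$ for $\mu_j$-almost every such pair. In particular, the energy of $v_j$ is used only on $U\times U$, which accounts for the last assertion of the lemma.

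\emph{Case} (C1). Let $w_j=u_j+\varphi\zeta_j$. For the pairs under consideration,
\begin{equation}\label{split}
[w_j]=\varphi(x)[v_j]+(1-\varphi(x))[u_j]+q_j,\qquad q_j=(\varphi(y)-\varphi(x))\zeta_j(y).
\end{equation}
By \eqref{marg}, $\int|q_j|^pd\mu_j\le\Lambda r^{-p}\|\zeta_j\|_{L^p}^p\to0$. By (C1), the measures
$$
\gamma_j=\bigl(|[u_j]|^p+\chi_{U\times U}|[v_j]|^p+b_j\bigr)\mu_j
$$
have bounded masses. They converge to some $\bar\gamma$ along a subsequence independent of $r$. On $\{|x-y|<r\}$ we have
$$
|f_j([w_j])|\mu_j\le(|[w_j]|^p+b_j)\mu_j\le C(\gamma_j+|q_j|^p\mu_j).
$$
So $F_j(w_j)$ is bounded, and along a further subsequence we obtain $e''\le C\bar\gamma^\Delta=:\gamma$. Moreover, $[w_j]=[v_j]$ for pairs in $I_r\times I_r$, and $[w_j]=[u_j]$ for pairs in $J_r\times J_r$. Since these sets are relatively open, $e''=e'$ on $I_r$ and $e''=e$ on $J_r$.

\emph{Case} (C2). With $q_j$ as above, let $\tau_j=(\int|q_j|^pd\mu_j)^{1/p}+1/j$, so that $\tau_j\to0$. Set $w_j=(1-\tau_j)(u_j+\varphi\zeta_j)$. Then $G_j(w_j)<+\infty$. By the decomposition \eqref{split}, convexity, positivity and (A1), for large $j$,
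$$
f_j([w_j])\le\varphi(x)f_j([v_j])+(1-\varphi(x))f_j([u_j])+\tau_jb_j+\tau_j^{1-p}|q_j|^p.
$$
The integral of the last two terms is at most $C\tau_j$. Hence $e''\le\varphi e'+(1-\varphi)e$, and \eqref{three} holds with $\gamma=e+e'$.

\emph{Case} (C3). For $t\in(0,1)$ let $w_j^t=u_j+\chi_{\{\varphi>t\}}\zeta_j$. Given $0<\delta<r$, let $Z_t$ be the set of pairs with $|x-y|<\delta$ having exactly one point in $\{\varphi>t\}$. A given pair belongs to $Z_t$ for a set of $t$ of measure at most $|x-y|/r$. Also, $|[w_j^t]|\le|[u]|+\eta_j(x)+\eta_j(y)$, where $\eta_j=|u_j-u|+|\zeta_j|$. By \eqref{marg},
$$
\int_0^1\int_{Z_t}(|[w_j^t]|+b_j)\,d\mu_j\,dt\le\frac\delta r\bigl(G_j(u)+\Lambda|\Omega|\bigr)+\frac\Lambda r\|\eta_j\|_{L^1}.
$$
By (A3), we can fix $\delta$ so that the right-hand side is less than $r$ for large $j$. Choose $t_j$ for which the inner integral is at most $r$, and let $w_j=w_j^{t_j}$. On all other pairs with $|x-y|<\delta$, $[w_j]$ equals $[v_j]$ or $[u_j]$. The former occurs on $I_r\times I_r$ and the latter on $J_r\times J_r$. Thus $G_j(w_j)<+\infty$. Since $f_j\ge0$, the energies $F_j(w_j)$ are bounded and \eqref{three} holds with $\gamma=e+e'$.
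\end{proof}

\begin{proposition}\label{least}
For every $u\in V$ there is a measure $e_u\in\EE^\Delta(u)$ such that $e_u\le e$ for all $e\in\EE^\Delta(u)$. It has the following properties.
\begin{itemize}
\item[\rm(a)] If $u$, $v$ and $U$ are as in Lemma {\rm\ref{glue}}, then $e_u=e_v$ on $U\cap\Ob$.
\item[\rm(b)] $e_u\le C(1+|Du|^p)\LL$.
\item[\rm(c)] If $u_k\to u$ as in Lemma {\rm\ref{diag}} and $0\le\phi\in C(\Ob)$, then $\int\phi\,de_u\le\liminf_k\int\phi\,de_{u_k}$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $e_u$ attain $L(u)$. With $e=e_u$, inequality \eqref{glueineq} reads $e_u(K)\le e'(K)$. By inner regularity,
\begin{equation}\label{order}
e_u\le e'\quad\text{on }U\cap\Ob.
\end{equation}
Taking $v=u$ and $U=\rr^d$ proves the first claim. Taking $e'=e_v$, and then exchanging $u$ and $v$, proves (a). For (b), compare $e_u$ with a measure obtained from the constant sequence and use Lemma \ref{basic}(b).

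For (c), pass to a subsequence realizing the lower limit. By (b) and Lemma \ref{diag}, a further subsequence of $e_{u_k}$ converges to some $e\in\EE^\Delta(u)$, and $e\ge e_u$.
\end{proof}

\subsection{Dependence on the gradient}
So far $e_u$ has no local lower bound, and it may have a singular part. The next estimate deals with both issues.

\begin{proposition}\label{stair}
There is a constant $C$ such that, for all $u,v\in V$ and $t\in(0,1)$,
\begin{equation}\label{star}
e_u\le(1-t)\,e_v+C\bigl(t(1+|Dv|^p)+t^{1-p}|Du-Dv|^p\bigr)\LL.
\end{equation}
\end{proposition}
\begin{proof}
By density and Proposition \ref{least}(c), we may suppose that $w=u-v\in C^1_c(O;\rr^m)$. Define $\theta\in(0,1)$ by $(1-\theta)^d=1-t$, and note that $t\le d\theta$. Choose $\tau\in C^1(\rr)$ with
$$
\tau(\cdot+1)=\tau+1,\qquad\tau=0\text{ on }[0,1-\theta],\qquad0\le\tau'\le2/\theta.
$$
For $k\in\mathbb N$ and $s\in[0,1)^d$ set
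$$
T_{k,s}(x)=\frac1k\bigl(\tau(kx_i+s_i)\bigr)_{i=1}^d,\qquad U_{k,s}=\{x:kx+s\in(0,1-\theta)^d+\mathbb Z^d\}.
$$
The map $T_{k,s}$ is $2/\theta$-Lipschitz and is locally constant on $U_{k,s}$. It converges to the identity as $k\to\infty$, uniformly in $x$ and $s$.

For large $k$, therefore, $u_{k,s}=v+w\circ T_{k,s}$ belongs to $V$ and $|Du_{k,s}|\le1+|Dv|+2|Dw|/\theta$. Put $W=1+|Dv|^p+t^{-p}|Dw|^p$ and fix $0\le\phi\in C(\Ob)$. Proposition \ref{least}(a) and (b) give
$$
\int\phi\,de_{u_{k,s}}\le\int_{U_{k,s}\cap\Ob}\phi\,de_v+C\int_{\Omega\setminus U_{k,s}}\phi\,W\,dx.
$$
For \emph{every} $x$, the set $\{s:x\in U_{k,s}\}$ has measure $1-t$. By Fubini's theorem, the mean of the right-hand side over $s$ is
$$
(1-t)\int\phi\,de_v+Ct\int_\Omega\phi\,W\,dx.
$$
Choose $s_k$ for which the right-hand side does not exceed this mean. The functions $u_{k,s_k}-u$ are equi-Lipschitz and tend to $0$ uniformly. Proposition \ref{least}(c) now yields \eqref{star} tested with $\phi$.
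\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
We use the subsequence of Proposition \ref{states}. If (EC) holds, we refine it as in Lemma \ref{long}.

\emph{Step 1: the singular part.} Write $e_u=h_u\LL+e_u^s$, with $e_u^s$ singular with respect to $\LL$. By \eqref{star}, $e_u^s\le(1-t)e_v^s$. Let $t\to0$ and then exchange $u$ and $v$. We find that $e_u^s$ does not depend on $u$. It is non-positive by Proposition \ref{least}(b). Hence
\begin{equation}\label{Lh}
L(u)=\int_\Omega h_u\,dx-\sigma_0,\qquad\sigma_0=-e_0^s(\Ob)\ge0.
\end{equation}

\emph{Step 2: the density.} Taking $u=0$ and $t=1/2$ in \eqref{star} gives $h_v\ge2h_0-C(1+|Dv|^p)$. With $\alpha=2|h_0|+C$ we thus have
\begin{equation}\label{hbound}
-\alpha-C|Dv|^p\le h_v\le C(1+|Dv|^p).
\end{equation}
Using \eqref{star} again, for all $u,v\in V$ and almost every $x$ we obtain
\begin{equation}\label{hcont}
|h_u-h_v|\le Ct\,(\alpha+|Du|^p+|Dv|^p)+Ct^{1-p}|Du-Dv|^p.
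\end{equation}
This holds first for all rational $t\in(0,1)$, and then for all $t\in(0,1)$.

Choose open sets $O_n$ increasing to $O$, and functions $\eta_n\in C^1_c(O)$ equal to $1$ on $O_n$. For $M\in\mathbb Q^{m\times d}$ let $\ell_{n,M}(x)=\eta_n(x)Mx$, and set
$$
f_0(x,M)=h_{\ell_{n,M}}(x)\qquad\text{for }x\in\Omega\cap O_n.
$$
By \eqref{hcont}, outside a null set this is independent of $n$ and uniformly continuous in $M$ on bounded sets. It therefore extends to a Carath\'eodory function. For $x\in\Omega\setminus O$ we set $f_0(x,M)=h_0(x)$. Then \eqref{hbound} gives \eqref{growth}.

Let $u\in V$. For almost every $x\in\Omega\cap O_n$, \eqref{hcont} holds with $v=\ell_{n,M}$ for all rational $M$. Letting $M\to Du(x)$ and then $t\to0$, we get
\begin{equation}\label{hf}
h_u(x)=f_0(x,Du(x)).
\end{equation}
Almost everywhere in $\Omega\setminus O$ we have $Du=0$, and \eqref{hf} follows from \eqref{hcont} with $v=0$.

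\emph{Step 3: quasiconvexity.} Extend $\psi\in C^1_c((0,1)^d;\rr^m)$ periodically, and let $u_k(x)=\ell_{n,M}(x)+k^{-1}\eta_n(x)\psi(kx)$. Apply Proposition \ref{least}(c) with $0\le\phi\in C_c(\Omega\cap O_n)$. The singular parts cancel by Step 1. By \eqref{hf} and periodic averaging,
$$
\int\phi(x)f_0(x,M)\,dx\le\int\phi(x)\int_{(0,1)^d}f_0(x,M+D\psi(y))\,dy\,dx.
$$
Letting $M$ and $\psi$ range over countable dense sets shows that $f_0(x,\cdot)$ is quasiconvex for almost every $x\in\Omega\cap O$. On $\Omega\setminus O$ it is constant in $M$.

\emph{Step 4: the remainder.} Set $R=F-L$ on $V$. By Proposition \ref{states}(d), every $E\in\EE(u)$ satisfies $|E(Q)-E^\Delta(\Ob)|\le\lambda_u(Q\setminus\Delta)$. Taking minima gives $|R(u)|\le\lambda_u(Q\setminus\Delta)$. With \eqref{Lh} and \eqref{hf}, this proves \eqref{formula} and (i). Under (EC), every $E\in\EE(u)$ equals $g([u])\nu$ on $Q\setminus\Delta$ by Lemma \ref{long}, which proves (ii).

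\emph{Step 5: localization.} If $f_j\ge0$, then $e_u\ge0$, so that $f_0\ge0$ and $\sigma_0=0$.

Let $A$ be as in (iii). The $\Gamma$-limits of $F_j(\cdot,A)$ depend only on the restriction of $u$ to $A$. By extension we may thus assume that $u\in W^{1,p}$. The functionals $F_j(\cdot,A)$ are of the form \eqref{energies} on $\Omega$ and satisfy our assumptions. So every subsequence has a further subsequence to which the previous steps apply. Let $e_u^A$ be the resulting least measure.

By the last assertion of Lemma \ref{glue}, inequality \eqref{order} with $U=A$ holds between $e_u$ and $e_u^A$ in both directions. Hence $e_u^A=e_u$ on $A$. The measure $e_u^A$ is supported in $\overline A$. It is also absolutely continuous, since $0\le e_u^A\le C(1+|Du|^p)\LL$. Therefore $e_u^A(\Ob)=\int_Af_0(x,Du)\,dx$.

The boundary of $A\times A$ is $\nu$-negligible. Thus the limit kernel of $F_j(\cdot,A)$ is the restriction of $\nu$ to $A\times A$, and under (EC) the density $g$ is unchanged. This gives the formula in (iii) along the further subsequence. As its value does not depend on that subsequence, the Urysohn property of $\Gamma$-convergence concludes the proof.
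\end{proof}

\section{Application to convolution-type functionals}\label{appl}
We return to \eqref{conv}, with $p>1$, and use two results from \cite{AABPT}. Let $A\subset\Omega$ be a Lipschitz open set and $r>0$. By \cite[Corollary 3.3]{AABPT}, for small $\e$ and all $\xi$ and $u$,
\begin{equation}\label{control}
\int_{A_\e(\xi)}\Bigl|\frac{u(x+\e\xi)-u(x)}\e\Bigr|^pdx\le C(|\xi|^p+1)\bigl(G_\e^r(u,A)+\|u\|^p_{L^p(A)}\bigr).
\end{equation}
By \cite[Theorem 4.1]{AABPT},
\begin{equation}\label{model}
\Gamma\text{-}\lim_{\e\to0}G^r_\e(u,A)=\int_A\int_{B_r}|Du\,\xi|^pd\xi\,dx\ \text{ on }W^{1,p}(A;\rr^m),\quad\text{and $+\infty$ elsewhere.}
\end{equation}

\begin{corollary}\label{cor}
Let $f_\e$ be real-valued Borel functions satisfying {\rm(H1)}.
\begin{itemize}
\item[\rm(a)] Let $O=\rr^d$, or let $O\Subset\Omega$ be Lipschitz. Suppose that, for some $c,r>0$,
\begin{equation}\label{garding}
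F_\e(u)\ge c\,G^r_\e(u)-C(1+\|u\|^p_{L^p})\qquad\text{for all }u\in X.
\end{equation}
Then Theorem {\rm\ref{main}} applies along every sequence $\e_j\to0$, and $F=+\infty$ outside $V$. Under {\rm(H2$^*$)}, $F$ is a local quasiconvex integral on $V$.
\item[\rm(b)] Suppose that $f_\e\ge0$ and that {\rm(H0)} and {\rm(H2$^*$)} hold. Then every sequence $\e_j\to0$ has a subsequence satisfying \eqref{old} for all Lipschitz open sets $A\subset\Omega$, with $c|M|^p-C\le f_0(x,M)\le C(1+|M|^p)$. If {\rm(H2$^*$)} is replaced by {\rm(EC)}, for instance if $f_\e$ is convex in $z$, the same holds with the additional term $\int_{A\times A}g([u])\,d\nu$.
\item[\rm(c)] Suppose that $\psi_\e\ge c\chi_{B_r}$ and that {\rm(H2$^*$)} fails. Then the densities $\psi_\e(\xi)|z|^p$, which satisfy {\rm(H0)} and {\rm(H1)}, have along some sequence a $\Gamma$-limit that is not a local integral.
\end{itemize}
\end{corollary}
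\begin{proof}
We use Remark \ref{dictionary}. Multiplying \eqref{control} by $\psi_\e$ and integrating in $\xi$ gives
$$
G_j(u,A)\le C\bigl(G^r_{\e_j}(u,A)+\|u\|^p_{L^p}\bigr).
$$
Thus \eqref{garding} implies (C1), and (H0) with $f_\e\ge0$ implies (C1) on every Lipschitz set $A$. Now (a) and (b) follow from Theorem \ref{main} and \eqref{model}. In (a) we use that $X\cap W^{1,p}=V$. The lower bound on $f_0$ in (b) follows by applying \eqref{model} to affine functions on balls.

In (c), there is a sequence along which $\nu\ne0$. By (b) and Lemma \ref{basic}(a), the limit along a subsequence is a local integral plus $N(u)=\int|[u]|^pd\nu$. Suppose that it is local. Then $N(u+v)=N(u)+N(v)=N(u-v)$ for smooth $u$ and $v$ with disjoint supports.

Take $u=\phi_1\mathbf e$ and $v=\phi_2\mathbf e$, with $\phi_1,\phi_2\ge0$ and $\mathbf e$ a unit vector. Then $|[u-v]|\ge|[u+v]|$, with strict inequality on $\{\phi_1>0\}\times\{\phi_2>0\}$. So $\nu$ vanishes on all such products. This forces $\nu=0$, a contradiction.
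\end{proof}

\begin{remark}[the condition (H0$'$)]
In \cite{AABPT}, \eqref{old} is also obtained under a weaker condition (H0$'$), which bounds $G_\e^r(u_\e,A')$ along recovery sequences for $A'\Subset A$. Step 2 of the proof of \cite[Theorem 5.1]{AABPT} deduces this by adding $\frac1nG^r_\e$ to the energy and letting $n\to\infty$. That argument needs (H2) only through the statement under (H0). By Corollary \ref{cor}(b), it applies under (H2$^*$) as well.
\end{remark}

\begin{remark}[sign-changing kernels]
The estimates in \cite[Remark 2.6]{AABPT} give \eqref{garding} for the densities $a(\xi)|z|^p$ in two cases:
\begin{itemize}
\item $a=2\chi_{B_1}-\gamma\chi_{B_2\setminus B_1}$ with $\gamma<2^{-p-d}$, when $\Omega$ is convex and $O=\rr^d$;
\item $a=\chi_{B_{r_0}(\xi_0)}-\gamma\chi_{B_r}$ with $\gamma<2^{-p}$ and $r<r_0/2$, when $O\Subset\Omega$.
\end{itemize}
In the second case the estimate is proved on $\rr^d$. This suffices, since for $u\in X$ and small $\e$ the energies on $\Omega$ and on $\rr^d$ coincide. Corollary \ref{cor}(a) therefore covers all densities $f_\e\ge a(\xi)|z|^p$ that satisfy (H1).
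\end{remark}

\begin{example}[concentration of negative energy]\label{atom}
Let $d=m=1$, $\Omega=(-1,1)$ and $\mu_\e=\e^{-1-p}\chi_{\{|x-y|<\e\}}dx\,dy$. In \eqref{general}, take the density equal to $-|z|^p$ if $xy<0$ and $|z|^p\le\e^{p-1}$, and to $|z|^p$ otherwise. Since $\mu_\e(\{xy<0\})=\e^{1-p}$, we have
$$
F_\e\ge G_\e^1-2,\qquad F_\e\ge G^1_\e(\cdot,(-1,0))+G^1_\e(\cdot,(0,1))-1.
$$
The first inequality gives (C1). If $u$ is smooth and constant near $0$, the second is an equality at $u+\e^{1-1/p}\chi_{(0,1)}$ for small $\e$. By \eqref{model}, this is a recovery sequence, and $e_u=\frac2{p+1}|u'|^p\LL-\delta_0$. Hence $\sigma_0=1$.
\end{example}

\section{Optimality of the assumptions}\label{counter}
In this section $p>1$ and $O=\rr^d$. Suppose that $F$ is the sum of an integral of a function of $(x,u,Du)$ and an integral of a function of $(x,y,u(x),u(y))$ with respect to any measure, both finite on smooth functions. Let $u_1,\dots,u_n$, with $n\ge3$, be smooth functions with disjoint supports. Then
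\begin{equation}\label{test}
\sum_{I\subset\{1,\dots,n\}}(-1)^{\#I}F\Bigl(\sum_{i\in I}u_i\Bigr)=0,
\end{equation}
because at each point, or pair of points, at most two of the $u_i$ are involved. Both examples below violate \eqref{test}.

\subsection{Non-convex energies without coerciveness}

\begin{proposition}
Let $d=m=1$, $\Omega=(0,1)$ and $\e=1/n$. There are densities $f_\e$, continuous in $z$ and with $0\le f_\e\le2\chi_{(0,3)}(\xi)|z|^p$, such that $F_\e$ $\Gamma$-converges to
$$
F(u)=(1+2^p)\int_0^1|u'|^pdx+\min\Bigl\{1,\int_0^1|u'|^pdx\Bigr\}
$$
on $W^{1,p}$, and to $+\infty$ elsewhere. Thus {\rm(H1)} and {\rm(H2)} hold, but \eqref{test} fails.
\end{proposition}
\begin{proof}
Let $I_i=((i-1)\e,i\e)$ and $H=n^{(p+1)/(2p)}$, so that $\e H\to0$ and $\e H^p\to+\infty$. Put
$$
W_i(z)=\min\{2|z|^p,\ 1+|z-(-1)^iH|^p\}.
$$
For $x\in I_i$, let $f_\e(x,\xi,z)$ equal $W_i(z)$ if $x+\e\xi\in I_{i+1}$, equal $|z|^p$ if $x+\e\xi\in I_{i+2}$, and vanish otherwise.

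Let $\omega_1,\omega_2,\dots$ be independent and uniformly distributed on $(0,1)$. For $u\in L^p$, let $u^\omega$ be the step function with value $u((i-\omega_i)\e)$ on $I_i$. Then $F_\e(u)$ is the expectation of $F_\e(u^\omega)$. For a step function $v$ with values $v_i$,
$$
F_\e(v)=\e\sum_{i=1}^{n-1}W_i(z_i)+\e\sum_{i=1}^{n-2}|z_i+z_{i+1}|^p,\qquad z_i=\frac{v_{i+1}-v_i}\e.
$$

Consider first step functions with bounded energy converging to $u$. If the minima defining $W_i(z_i)$ and $W_{i+1}(z_{i+1})$ are attained on different branches, the triangle inequality gives $F_\e(v)\ge3^{1-p}\e H^p$. So for large $n$ all indices use the same branch. Along a subsequence this branch is independent of $n$.

On the first branch, the step functions with values $z_i$ and $z_i+z_{i+1}$ are bounded in $L^p$. Hence $u\in W^{1,p}$, and they converge weakly to $u'$ and $2u'$. The lower limit of the energy is then at least $(2+2^p)\int|u'|^p$. On the second branch, subtract $\e H$ from $v_i$ for odd $i$. This replaces $z_i$ by $z_i-(-1)^iH$, and changes neither $z_i+z_{i+1}$ nor the limit $u$. The same argument gives the bound $1+(1+2^p)\int|u'|^p$. The smaller of the two bounds is $F(u)$.

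Now let $u_n\to u$ in $L^p$ be arbitrary. The expectation of $\|u_n^\omega-u\|_{L^p}^p$ is
$$
n\sum_i\int_{I_i}\int_{I_i}|u_n(y)-u(x)|^pdx\,dy,
$$
which tends to $0$. Take a subsequence realizing $\liminf F_\e(u_n)$, and a further one along which $u_n^\omega\to u$ almost surely. Fatou's lemma gives the liminf inequality.

For $u\in C^1([0,1])$, the two bounds are attained by the step functions with values $u(i\e)$, and by the same functions with $\e H$ added for odd $i$. The limsup inequality follows by density. Finally, \eqref{test} fails for any three functions with disjoint supports and $\int|u_i'|^p=1$.
\end{proof}

\subsection{Long-range interactions without continuity}
Relaxation in the weak topology of $L^p$ is known to destroy the double-integral form \cite{KZ}. The next result shows that without (EC) a large class of remainders occurs, even in the strong topology. We write $P(u)=\int_\Omega\int_\Omega|[u]|^pdx\,dy$.

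\begin{proposition}
Let $\Theta:L^p\to[0,+\infty)$ be continuous and invariant under addition of constants. Suppose that $|\Theta(u)-\Theta(v)|\le\kappa\,|\{u\ne v\}|$ for some $\kappa>0$. Then there are densities $f_\e\ge0$ satisfying {\rm(H0)} and {\rm(H1)} such that, for all $u\in W^{1,p}$,
$$
\Gamma\text{-}\lim_{\e\to0}F_\e(u)=\int_\Omega\int_{B_1}|Du\,\xi|^pd\xi\,dx+\Theta(u)P(u).
$$
For $\Theta(u)=\int_\Omega\int_\Omega\min\{1,|[u]|^p\}\,dx\,dy$, this limit violates \eqref{test}.
\end{proposition}
\begin{proof}
The functional $\Theta$ is bounded; set $\bar\Theta=\sup\Theta+2^p\kappa|\Omega|$. Enumerate as $v_1,v_2,\dots$ the $\rr^m$-valued polynomials with rational coefficients that vanish at the origin. Define $a(x,y,z)=\Theta(v_k)$ if $k$ is the least index with $z=[v_k](x,y)$, and $a(x,y,z)=\bar\Theta$ if there is no such index. Let
$$
N(u)=\int_\Omega\int_\Omega a([u])\,|[u]|^pdx\,dy,\qquad F_\e=G^1_\e+N.
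$$
For $x+\e\xi\in\Omega$, the density of $F_\e$ is $(\chi_{B_1}(\xi)+\e^{d+p}a(x,x+\e\xi,\e z))|z|^p$; elsewhere we take $\chi_{B_1}(\xi)|z|^p$. Then (H0) holds, and so does (H1), with $\psi_\e=\chi_{B_1}+\bar\Theta\e^{d+p}\chi_{B_{{\rm diam}(\Omega)/\e}}$.

For $k\ne l$, the level sets of $v_k-v_l$ are negligible. Hence $N(v_k)=\Theta(v_k)P(v_k)$. We claim that
\begin{equation}\label{lower}
N(u)\ge\Theta(u)P(u)\qquad\text{for all }u\in L^p.
\end{equation}
Let $A_i$ be the sets of positive measure of the form $\{u-v_k=c\}$, with $k\in\mathbb N$ and $c\in\rr^m$. There are at most countably many, and they are disjoint up to null sets. Almost everywhere on $A_i\times A_i$ we have $a([u])=\Theta(v_k)\ge\Theta(u)-\kappa|\Omega\setminus A_i|$. By Fubini's theorem, $a([u])=\bar\Theta$ almost everywhere on the complement $S$ of the union of these products.

Applying the triangle inequality through a third point in $\Omega\setminus A_i$ gives
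$$
|\Omega\setminus A_i|\int_{A_i\times A_i}|[u]|^p\le2^p|\Omega|\int_{A_i\times(\Omega\setminus A_i)}|[u]|^p.
$$
Up to null sets, the sets on the right are disjoint and contained in $S$. Therefore
$$
N(u)-\Theta(u)P(u)\ge\bigl(\bar\Theta-\Theta(u)-2^p\kappa|\Omega|\bigr)\int_S|[u]|^p\ge0,
$$
which is \eqref{lower}.

The liminf inequality follows from \eqref{model}, \eqref{lower} and the continuity of $\Theta P$. At the functions $v_k+c$, the constant sequence is a recovery sequence. These functions are dense in $W^{1,p}$, which gives the limsup inequality.

For the last claim, take $u_i=\phi_i\mathbf e$, $i=1,\dots,4$, where $\mathbf e$ is a unit vector and the $\phi_i$ are non-zero smooth functions with disjoint supports in $\Omega$ and values in $[0,1]$. On sums of these functions $\Theta P=P^2$, and
$$
P\Bigl(\sum_{i\in I}u_i\Bigr)=\sum_{i\in I}P(u_i)-\sum_{i,k\in I,\ i<k}P_{ik},
$$
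where
$$
P_{ik}=2\int_\Omega\int_\Omega\bigl(\phi_i(x)^p+\phi_k(y)^p-|\phi_i(x)-\phi_k(y)|^p\bigr)dx\,dy>0.
$$
The left-hand side of \eqref{test} is therefore $2(P_{12}P_{34}+P_{13}P_{24}+P_{14}P_{23})>0$.
\end{proof}

\end{document}
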